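\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\title{Hasse--Witt invariants of cyclic \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\to X$ be a connected cyclic \'etale cover of degree $n\geq 3$ of a curve of genus $g$ in characteristic $p\nmid n$. The cover has two basic invariants: the $p$-rank $f\in[0,g]$ of $X$, and the generalized Hasse--Witt invariant $\gamma\in[0,g-1]$ of a faithful character. When $n$ is prime and $p$ is a primitive root modulo $n$, the Prym variety has $p$-rank $(n-1)\gamma$.

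We prove that every pair $(f,\gamma)$ with $f\geq1$ occurs, in a family of the expected dimension. The result holds for all $g\geq 2$ and for all but four pairs $(p,n)$. The proof smooths a cover of a cycle of elliptic curves which is ramified at the nodes. For $f=0$, we obtain all $\gamma\geq g/2-1$. For covers of prime degree with two branch points, we obtain all pairs $(f,\gamma)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hasse--Witt invariants}\label{s:inv}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a cyclic group of order $n\geq 3$ prime to $p$, and let
$$\chi:G\to k^*$$
be a faithful character. Fix a power $q=p^e>1$ satisfying $q\equiv1 \bmod n$.

If $G$ acts on a projective nodal curve $Y$ with quotient $X$, then $H^1(Y,\cO_Y)$ splits into eigenspaces indexed by the characters $\psi$ of $G$. The Frobenius operator $F$ carries the eigenspace of $\psi$ to the eigenspace of $\psi^p$, so $F^e$ preserves every eigenspace. The \emph{generalized Hasse--Witt invariant} $\gamma_\psi$ is the stable rank of $F^e$ on $H^1(Y,\cO_Y)_\psi$, that is, the rank of a large iterate. For the trivial character, we obtain the $p$-rank of $X$. We write
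$$f=\gamma_1\,,\qquad \gamma=\gamma_\chi\,.$$

Suppose $X$ is nonsingular of genus $g\geq2$ and $Y\to X$ is a connected \'etale $G$-cover. By Riemann--Roch,
\begin{equation}\label{range}
0\leq f\leq g\,,\qquad 0\leq\gamma\leq g-1\,.
\end{equation}
The integer $\gamma$ is the multiplicity of $\chi$ in $H^1_{\text{\'et}}(Y,\mathbb{F}_p)\otimes k$, so it can be read from the fundamental group of $X$. The $p$-rank of the Prym variety of the cover is $\sum_{\psi\neq1}\gamma_\psi$. Since $F$ is bijective on the stable part of $H^1(Y,\cO_Y)$, we have
\begin{equation}\label{orbit}
\gamma_{\psi^p}=\gamma_\psi\,.
\end{equation}

\subsection{The existence question}

We study the following question: \emph{which pairs $(f,\gamma)$ in the range \eqref{range} are realized by covers of nonsingular curves?}

Faber and van der Geer \cite{FvdG} proved that every value of $f$ occurs. Nakajima \cite{N} proved that $\gamma=g-1$ over the generic curve, and Bouw \cite{B} studied the generic values for ramified covers. For $n$ prime and $g\geq 3$, Ozman and Pries \cite[Theorem 1.1]{OP} showed that $\gamma=g-1$ still holds over the generic points of each $p$-rank stratum.

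Smaller values of $\gamma$ have been studied mainly for double covers, where the question is posed in \cite[Question 1.1]{C+}. For double covers, Ozman and Pries \cite[Corollary 7.3]{OP} realized the pairs with $\gamma\geq g/2-1$ when $p\geq5$. For $3\le p\leq19$, the authors of \cite{C+} reached approximately the range $f\geq 2g/3$, $\gamma\geq g/3$. For a fixed degree $n\geq3$, we know of no published result which prescribes small values of $\gamma$ together with $f$ in arbitrary genus.

\subsection{Positive $p$-rank}

We call the four pairs
\begin{equation}\label{exc}
(p,n)=(2,3),\ (2,5),\ (2,9),\ (3,4)
\end{equation}
\emph{exceptional}. There are no exceptional pairs with $p\geq5$.

\begin{introtheorem}\label{A}
Suppose $(p,n)$ is not exceptional. For all
$$g\geq2\,,\qquad 1\leq f\leq g\,,\qquad 0\leq\gamma\leq g-1\,,$$
there is a connected \'etale $G$-cover of a nonsingular curve of genus $g$ with invariants $(f,\gamma)$. The locus of such covers in moduli has a component of dimension $g-2+f+\gamma$.
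\end{introtheorem}

Theorem \ref{A} and relation \eqref{orbit} together determine the $p$-ranks of Prym varieties whenever the nontrivial characters form a single Frobenius orbit.

\begin{corollary}
Let $\ell$ be an odd prime, and let $p$ be an odd prime which is a primitive root modulo $\ell$. Let $g\geq2$ and $1\leq f\leq g$. The $p$-ranks of the Prym varieties of connected \'etale $\mathbb{Z}/\ell$-covers of curves of genus $g$ and $p$-rank $f$ are exactly
$$0\,,\ \ \ell-1\,,\ \ 2(\ell-1)\,,\ \ \ldots\,,\ \ (g-1)(\ell-1)\,.$$
\end{corollary}

\subsection{Curves of $p$-rank zero}

For \'etale covers with $f=0$, our answer is partial. We extend the range of Ozman and Pries to covers of higher degree.

\begin{introtheorem}\label{B}
Suppose $(p,n)\neq(2,3)$. For all $g\geq2$ and all integers $\gamma$ satisfying
$$\frac g2-1\leq\gamma\leq g-1\,,$$
there is a connected \'etale $G$-cover of a nonsingular curve of genus $g$ with invariants $(0,\gamma)$. The locus of such covers has a component of dimension $g-2+\gamma$.
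\end{introtheorem}

The pairs $(0,\gamma)$ with $\gamma<g/2-1$ are not decided here, nor is the statement of Theorem \ref{A} for the exceptional pairs \eqref{exc}. If two branch points are allowed, the restriction on $f$ disappears. The eigenspace of $\chi$ then has dimension $g$.

\begin{introtheorem}\label{C}
Suppose $n$ is prime and $(p,n)$ is not exceptional. For all $g\geq1$ and all $0\leq f,\gamma\leq g$, there is a $G$-cover of a nonsingular curve of genus $g$, branched over exactly two points, with invariants $(f,\gamma)$.
\end{introtheorem}

\subsection{Cycles of elliptic curves}

We follow the strategy of \cite{AP,FvdG,OP}: construct a nodal cover with the required invariants, and then smooth the nodes by a dimension count. The choice of nodal cover is the main issue. An abelian cover without marked branch points is unramified over every separating node. If the cover is nontrivial on both sides, the node contributes $1$ to $\gamma$. So chains of nontrivial covers of bounded genus reach only values of $\gamma$ which grow linearly with $g$.

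We use instead a cycle of $g-1$ elliptic curves and a cover which is ramified over every node. Such nodes contribute nothing to $\gamma$, and the entire cycle contributes only $1$ to $f$. Theorem \ref{A} is then reduced to a problem in genus $1$: find a cover of a given elliptic curve, branched over two points, with $\gamma=0$. The solutions are zeros of a section of an explicit line bundle. When the elliptic curve is supersingular, the section also vanishes at a point where the two branch points collide. We compute the order of vanishing there and show that other zeros remain.

The smoothing criterion is proven in Section \ref{s:strat}, and the genus $1$ problem is solved in Section \ref{s:ell}. Theorems \ref{A} and \ref{C} are deduced in Section \ref{s:AC}. Theorem \ref{B} is proven in Section \ref{s:B} by a count in genus $2$.

\section{Stratification by stable rank}\label{s:strat}

\subsection{Purity}

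Let $S$ be a scheme of finite type over $k$. Let $V$ be a vector bundle of rank $r$ on $S$, and let $\Phi:V\to V$ be a $q$-linear operator. We write $\sr(s)$ for the stable rank of $\Phi$ on the geometric fiber at $s$. The following result is a form of the purity of the $p$-rank \cite{O,Z}. We include a proof because we apply it to eigenspaces.

\begin{lemma}\label{purity}
For every $b\le r$, the locus $\{\sr\leq b\}$ is closed. If $S$ is irreducible, every component of the locus has codimension at most $r-b$.
\end{lemma}

\begin{proof}
Let $T$ be the subscheme of the total space of $V$ defined by $\Phi(v)=v$. By the Jacobian criterion, $T\to S$ is \'etale. It is also affine, and the geometric fiber at $s$ has $q^{\sr(s)}$ points. Let $T_j$ be the complement of the diagonals in the $q^j$-fold fiber power of $T$ over $S$. The diagonals are open and closed, so $T_j\to S$ is affine and \'etale. Its image $U_j=\{\sr\geq j\}$ is therefore open.

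Let $S$ be irreducible, and let $j$ be the generic value of $\sr$. The separated \'etale map $T_j\to U_j$ has geometric fibers of constant cardinality, so it is finite. By Chevalley's theorem, $U_j\to S$ is an affine morphism. Hence $S\setminus U_j$ is empty or of pure codimension $1$.

Let $Z$ be a component of $\{\sr\leq b\}$. If $j>b$, replace $S$ by a component of $S\setminus U_j$ containing $Z$. The dimension drops by $1$, and the generic value of $\sr$ drops by at least $1$. After at most $r-b$ steps, we reach $Z$.
\end{proof}

\subsection{Admissible covers}

Let $X$ be a stable curve of genus $g$ with $r$ markings. An \emph{admissible $G$-cover} of $X$ is a nodal curve $Y$, possibly disconnected, with an action of $G$ and an identification $Y/G=X$ satisfying:
\begin{enumerate}
\item[(i)] the action is free away from the fibers over the nodes and markings,
\item[(ii)] the nodes of $Y$ are the points over the nodes of $X$,
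\item[(iii)] the stabilizer of a node preserves the two branches and acts on their tangent lines by inverse characters.
\end{enumerate}
Normalization cuts $Y\to X$ into \emph{pieces} $Y_v\to X_v$, one for each irreducible component of $X$. The preimages of the nodes are marked on $X_v$.

We use the following facts from \cite{ACV,BR}. Since $p\nmid n$, admissible $G$-covers form a nonsingular Deligne--Mumford stack $\oH_{g,r}$ of dimension $3g-3+r$. Suppose $X$ has $\delta$ nodes. On an \'etale chart at $[Y\to X]$, there are functions $t_1,\ldots,t_\delta$, part of a system of coordinates, such that the $i$th node persists exactly where $t_i=0$. The locus where all the $t_i$ vanish is \'etale over the product of the moduli stacks of the pieces.

Define the \emph{defect} of the cover by
$$c(Y)=\big(g-f\big)+\big(\dim H^1(Y,\cO_Y)_\chi-\gamma\big)\,.$$

\begin{lemma}\label{add}
Let $Y$ be connected. Let $h$ be the first Betti number of the dual graph of $X$. Let $\delta'$ be the number of nodes of $X$ over which $G$ acts freely, and let $v'$ be the number of pieces which are trivial covers. Then
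$$f(Y)=h+\sum_v f(Y_v)\,,\qquad \gamma(Y)=\delta'-v'+\sum_v\gamma(Y_v)\,,\qquad c(Y)=\sum_v c(Y_v)\,.$$
\end{lemma}

\begin{proof}
The normalization $\widetilde Y$ of $Y$ gives an exact sequence
$$0\to k\to H^0(\cO_{\widetilde Y})\to\bigoplus_{\text{nodes of }Y}k\to H^1(\cO_Y)\to H^1(\cO_{\widetilde Y})\to0\,,$$
compatible with $G$ and $F$. The operator $F$ is bijective on the first three terms. The second and third terms are the permutation representations on the components and on the nodes of $Y$. The faithful character $\chi$ occurs once for each free orbit and does not occur for the other orbits. Since the stable rank is additive in exact sequences, the formulas follow.
\end{proof}

\subsection{Smoothing}

Let $\pi:\mathcal{Y}\to\oH_{g,r}$ be the universal covering curve. Let $V$ be the sum of the eigenbundles of $R^1\pi_*\cO_{\mathcal{Y}}$ for the characters $1$ and $\chi$, with the operator $F^e$.

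By Lemma \ref{purity}, both $f$ and $\gamma$ are lower semicontinuous. Near a given cover $Y\to X$, the locus $Z$ of covers with the same pair $(f,\gamma)$ is therefore the closed locus where $V$ has stable rank at most $f+\gamma$. Again by Lemma \ref{purity}, every component of $Z$ has codimension at most $c(Y)$.

\begin{definition}
The cover $Y\to X$ is \emph{regular} if every component of $Z$ through $[Y\to X]$ has codimension exactly $c(Y)$.
\end{definition}

Only the dimension of $Z$ is constrained by the definition. For a cover of a nonsingular curve, regularity is unchanged by adding markings over which the cover is \'etale.

\begin{proposition}\label{smooth}
Let $Y\to X$ be a connected admissible $G$-cover with regular pieces. Then $Y\to X$ deforms to a connected regular cover of a nonsingular curve with the same invariants $(f,\gamma)$.
\end{proposition}

\begin{proof}
Let $(S,s)$ be an \'etale chart at the cover, and let $S_0\subset S$ be the locus $t_1=\cdots=t_\delta=0$. The invariants of the pieces are lower semicontinuous on $S_0$. By Lemma \ref{add}, the set $Z\cap S_0$ is, near $s$, the locus where every piece keeps its invariants. Since the pieces are regular,
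\begin{equation}\label{dim}
\dim_s(Z\cap S_0)=\dim S-\delta-c(Y)\,.
\end{equation}
Let $Z'$ be a component of $Z$ through $s$. We have $\dim Z'\geq\dim S-c(Y)$, and each equation $t_i=0$ lowers the local dimension by at most $1$. By \eqref{dim}, equality holds, and no $t_i$ vanishes identically on $Z'$. A general point of $Z'$ is the required cover.
\end{proof}

\section{Covers of an elliptic curve}\label{s:ell}

\subsection{Definitions}

Let $E$ be an elliptic curve with origin $o$, and let $m>1$ be prime to $p$. For a point $y\in E$ with $my\neq o$, let $u$ be a function with divisor
$$[my]+(m-1)[o]-m[y]\,.$$
The equation $z^m=u$ defines a cyclic cover
$$Y_y\to E\,,$$
totally ramified over $my$ and $o$ with local exponents $1$ and $-1$, and \'etale elsewhere.

Every cyclic cover of degree $m$ with two branch points $x,o$ and these exponents is of the form $Y_y$. Indeed, such a cover is defined by a function with divisor $[x]-[o]+mD$. We have $D\sim[o]-[y]$ for a unique point $y$, and then $x=my$.

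For $0<j<m$, the regular functions on $Y_y$ of the form $\varphi z^j$, with $\varphi$ a function on $E$, are the sections of
$$L_j=\cO_E\big((j-1)[o]-j[y]\big)\,.$$
The degree of $L_j$ is $-1$, so $H^1(E,L_j)$ is a line. Let $0<a<m$ be prime to $m$, and write
$$pa=cm+b\,,\qquad 0<b<m\,,\qquad 0\leq c\leq p-1\,.$$
Since $(\varphi z^a)^p=\varphi^pu^cz^b$, Frobenius induces a map
\begin{equation}\label{step}
F:H^1(E,L_a)\to H^1(E,L_b)\,.
\end{equation}

\subsection{The Hasse section}

We extend \eqref{step} to all $y\in E$. Let $\pi:E\times E\to E$ be the projection to the parameter $y$, and let $\Gamma_j$ be the graph of multiplication by $j$, viewed as a section of $\pi$. Set
$$\mathcal{L}_j=\cO\big((j-1)\Gamma_0-j\Gamma_1\big)\,.$$
By the seesaw theorem, there are line bundles $M_j$ on $E$ satisfying
$$\cO\big(\Gamma_j+(j-1)\Gamma_0-j\Gamma_1\big)\cong\pi^*M_j\,.$$
Restriction to $\Gamma_0$ shows $\deg M_j=j^2-j$. Since $R^1\pi_*\cO(-\Gamma_j)\cong R^1\pi_*\cO$ is trivial, we have $R^1\pi_*\mathcal{L}_j\cong M_j$.

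The $p$th power map followed by
$$\mathcal{L}_a^{\,p}\ \subset\ \mathcal{L}_a^{\,p}\big(c\,\Gamma_m+(p-1-c)\Gamma_0\big)\ \cong\ \mathcal{L}_b\otimes\pi^*M_m^{\,c}$$
induces a $p$-linear map on $R^1\pi_*$. We obtain a section
$$H_a\in H^0\big(E,\ M_b\otimes M_m^{\,c}\otimes M_a^{-p}\big)\,.$$
For $my\neq o$, the section vanishes at $y$ exactly when \eqref{step} is zero. The degree of the line bundle is
\begin{equation}\label{deg}
d=(b^2-b)+c(m^2-m)-p(a^2-a)=p\,a(m-a)-b(m-b)\,.
\end{equation}

\begin{lemma}\label{tors}
The section $H_a$ does not vanish at the nonzero $m$-torsion points of $E$. It vanishes at $o$ if and only if $E$ is supersingular.
\end{lemma}

\begin{proof}
Suppose $my=o$, and let $\eta=\cO_E(a[o]-a[y])$. The value of $H_a$ at $y$ is the map on $H^1$ induced by the $p$th power map
$$\eta(-o)\to\eta^p(-o)\,.$$
If $y\neq o$, both $\eta$ and $\eta^p$ are nontrivial of degree $0$, so their cohomology vanishes. The map on $H^1$ is then identified with the $p$th power map $\eta|_o\to\eta^p|_o$, which is nonzero. If $y=o$, the map is Frobenius on $H^1(\cO_E(-o))=H^1(\cO_E)$.
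\end{proof}

\subsection{The supersingular case}

\begin{lemma}\label{order}
Let $E$ be supersingular. If $b(m-b)/2$ is a $p$-adic unit, then $H_a$ vanishes to order exactly $2$ at $o$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a local coordinate on $E$ at $o$, and let $\omega$ be a nonzero invariant differential. Let $\tau=\zeta(y)$ be the corresponding coordinate on the parameter curve. We work over $R=k[\tau]/\tau^3$. The sections $\Gamma_j$ of $E_R$ are all supported at $o$, and
$$\zeta(\Gamma_j)=j\tau+O(\tau^2)\,.$$

\noindent\textbf{Step I: A residue formula.}

Let $U=(E\setminus o)_R$. Choose units $s_j$ on $U$ with $s_j\equiv1\bmod\tau$ and
$$\operatorname{div}(s_j)=\Gamma_j+(j-1)\Gamma_0-j\Gamma_1\,.$$
We take $u=s_m$. Since $p\nmid m$, the unit $u$ has a unique $m$th root $z\equiv1\bmod\tau$ on $U$. Multiplication by $z^j$ identifies $\mathcal{L}_j$ with a fractional ideal $\Lambda_j$ on $E_R$ which equals $\cO$ on $U$. The map defining $H_a$ becomes the $p$th power map $\Lambda_a\to\Lambda_b$.

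The function $w_j=s_jz^{-j}$ is a global section of $\Lambda_j^{-1}$. We represent classes in $H^1(\Lambda_j)$ by Laurent series at $o$. By the residue theorem,
$$H^1(\Lambda_j)\to R\,,\qquad\varphi\mapsto\res_o(\varphi\,w_j\,\omega)$$
is well-defined. The class of $\zeta^{-1}$ is sent to a unit, and $H^1(\Lambda_j)$ is free of rank $1$. So the map is an isomorphism and $\zeta^{-1}$ is a generator. Up to a unit of $R$, we conclude
\begin{equation}\label{resform}
H_a=\res_o\big(\zeta^{-p}\,w_b\,\omega\big)\,.
\end{equation}

\noindent\textbf{Step II: Expansion of $w_b$.}

Write $w_b=1+\tau v_1+\tau^2v_2$ with $v_1,v_2$ regular on $E\setminus o$. The divisor of $w_b^m$ is $m\Gamma_b-b\Gamma_m-(m-b)\Gamma_0$. Set $\beta=b/m\in\mathbb{Z}_{(p)}$, $A=\zeta(\Gamma_b)$, and $C=\zeta(\Gamma_m)$. By the uniqueness of $m$th roots,
$$w_b=\varepsilon\cdot\Big(1-\frac A\zeta\Big)\Big(1-\frac C\zeta\Big)^{-\beta}
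=\varepsilon\cdot\left(1+\frac{\beta C-A}{\zeta}+\frac{\frac{\beta(\beta+1)}2C^2-\beta AC}{\zeta^2}\right)$$
with $\varepsilon\in1+\tau R[[\zeta]]$. The binomial coefficients are $p$-integral, also for $p=2$. We have
$$\beta C-A=O(\tau^2)\,,\qquad\frac{\beta(\beta+1)}2C^2-\beta AC=\frac{b(m-b)}2\,\tau^2\,.$$
Hence $v_1$ has no pole and is constant, while $v_2$ has a pole of order exactly $2$ at $o$.

\medskip
\noindent\textbf{Step III: Nonvanishing of the quadratic term.}

Since $E$ is supersingular, $\res_o(\zeta^{-p}\omega)=0$. Formula \eqref{resform} becomes
$$H_a=\tau^2\res_o(\zeta^{-p}v_2\,\omega)\,.$$
Suppose the last residue vanishes. The forms $\omega$ and $v_2\omega$ span $H^0(\Omega_E(2o))$. By Serre duality, the class of $\zeta^{-p}$ in $H^1(\cO_E(-2o))$ is zero. So there is a function $\varphi$, regular on $E\setminus o$, satisfying
$$\varphi=\zeta^{-p}+O(\zeta^2)\,.$$
The differential $d\varphi$ is regular on $E$ and vanishes at $o$, so $d\varphi=0$. Then $\varphi$ is the $p$th power of a function whose only pole is simple. No such function exists on $E$.
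\end{proof}

\subsection{Existence}

\begin{lemma}\label{choice}
If $(p,n)$ is not exceptional, there exist a divisor $m>1$ of $n$ and an integer $0<b<m$ prime to $m$ such that $b(m-b)/2$ is a $p$-adic unit and the degree \eqref{deg} satisfies $d>2$.
\end{lemma}

\begin{proof}
The integer $a$ is determined by $pa\equiv b\bmod m$, and $a(m-a)\geq m-1$.

Suppose $p$ is odd. For $p\geq5$, let $m$ be any prime divisor of $n$. For $p=3$, let $m$ be an odd prime divisor of $n$ if there is one, and let $m=8$ otherwise.
\begin{enumerate}
\item[$\bullet$] If $m\not\equiv1\bmod p$, take $b=1$. Then $(m-1)/2$ is a unit, and $d\geq(p-1)(m-1)\geq4$.
\item[$\bullet$] If $m\equiv1\bmod p$, then $m$ is an odd prime. Take $b=2$. Then $m-2$ is a unit, and $d\geq p(m-1)-2(m-2)\geq m+1$.
\end{enumerate}

Suppose $p=2$. Since $n\notin\{3,5,9\}$, we can take $m$ to be a prime at least $7$ or one of $15,25,27$. Take $b=1$ if $m\equiv3\bmod4$ and $b=3$ if $m\equiv1\bmod4$. Then $b$ is prime to $m$ and $b(m-b)/2$ is odd. We have $a=(m+b)/2$ and $d=(m-b)^2/2>2$.
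\end{proof}

Fix $m$, $a$, and $b$ as in Lemma \ref{choice}. Let $G'\subset G$ be the subgroup of order $m$. Since $a$ is prime to $m$, we can identify $G'$ with the Galois group of $Y_y\to E$ so that $z^a$ transforms by $\chi|_{G'}$. Let
$$\widehat Y_y=G\times^{G'}Y_y\ \to\ (E,my,o)$$
be the induced admissible $G$-cover. Its eigenspace for $\chi$ is $H^1(E,L_a)$, compatibly with $F^e$.

\begin{proposition}\label{beads}
Suppose $(p,n)$ is not exceptional. For every $(f,\gamma)\in\{0,1\}^2$, there is a regular cover of the form $\widehat Y_y$ with invariants $(f,\gamma)$.
\end{proposition}

\begin{proof}
Let $E$ be any elliptic curve. The operator $F^e$ on $H^1(E,L_a)$ is a composition of maps of the form \eqref{step}, for indices prime to $m$. By Lemma \ref{tors}, none of the corresponding Hasse sections is identically zero. So $\gamma(\widehat Y_y)=1$ for all but finitely many $y$.

By Lemmas \ref{tors} and \ref{order}, the zeros of $H_a$ on $E[m]$ have total multiplicity at most $2$. Since $d>2$, there is a zero $y$ with $my\neq o$. For such $y$, we have $\gamma(\widehat Y_y)=0$. Taking $E$ ordinary or supersingular, we obtain all four pairs.

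The moduli stack has dimension $2$ at $\widehat Y_y$, and all nearby covers are of the same form. There are finitely many supersingular curves, and each elliptic curve has finitely many $y$ with $\gamma=0$. So the locus with invariants $(f,\gamma)$ has codimension at least $(1-f)+(1-\gamma)$, which is the defect.
\end{proof}

For $m=2$, the curves $Y_y$ are bielliptic of genus $2$, and the existence of all four pairs for $p\ge 5$ is contained in \cite{Ch+}.

\section{Theorems \ref{A} and \ref{C}}\label{s:AC}

\subsection{Gluing}

The fibers of $\widehat Y_y$ over the two branch points $x=my$ and $o$ are both identified with the $G$-set $G/G'$. The function $z$ has order $1$ modulo $m$ over $x$ and order $-1$ modulo $m$ over $o$. So $G'$ acts on the tangent lines over $x$ and over $o$ by inverse characters, and these characters do not depend on $E$ or $y$.

We can therefore glue the fiber over $x$ of one such cover to the fiber over $o$ of another, or of the same cover, by any translation of $G/G'$. The result is admissible. The stabilizer $G'$ of the new nodes is nontrivial.

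\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Write
$$f-1=\sum_{i=1}^{g-1}f_i\,,\qquad\gamma=\sum_{i=1}^{g-1}\gamma_i\,,\qquad f_i,\gamma_i\in\{0,1\}\,.$$
By Proposition \ref{beads}, there are regular covers $\widehat Y_i\to(E_i,x_i,o_i)$ with invariants $(f_i,\gamma_i)$. For $i<g-1$, glue the fiber over $x_i$ to the fiber over $o_{i+1}$ by the identity of $G/G'$. Glue the fiber over $x_{g-1}$ to the fiber over $o_1$ by translation by a generator of $G$.

We obtain an admissible cover $Y\to X$ of an unmarked stable curve of genus $g$ whose dual graph is a cycle. The last gluing makes $Y$ connected. In the notation of Lemma \ref{add}, we have $h=1$ and $\delta'=v'=0$, so the invariants are $(f,\gamma)$.

By Proposition \ref{smooth}, the cover deforms to a connected regular cover of a nonsingular curve with the same invariants. There are no markings, so the new cover is \'etale. By regularity, the local dimension of its stratum is
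$$3g-3-(g-f)-(g-1-\gamma)=g-2+f+\gamma\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $n$ is prime, $G'=G$ and the covers $\widehat Y_y$ are connected. Choose $g$ regular covers by Proposition \ref{beads} with invariants summing to $(f,\gamma)$. Glue $x_i$ to $o_{i+1}$ for $i<g$, and keep $o_1$ and $x_g$ as markings. Now $h=\delta'=v'=0$, and we conclude by Lemma \ref{add} and Proposition \ref{smooth}.
\end{proof}

\section{Theorem \ref{B}}\label{s:B}

\subsection{A count in genus 2}

We first count \'etale covers of genus $2$ curves with invariants $(0,0)$. The analogous problem for double covers was studied by Faber and van der Geer \cite{FvdG}. We use three standard facts, valid in every characteristic:
\begin{enumerate}
\item[(i)] The locus of $p$-rank $0$ in $\oM_2$ is complete, of pure dimension $1$, and contains only curves of compact type \cite[Theorem 2.3]{FvdG}.
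\item[(ii)] The Torelli map identifies the stack of genus $2$ curves of compact type with $\mathcal{A}_2$, on which the Hodge class $\lambda$ is ample.
\item[(iii)] The relation $10\lambda=\delta_0+2\delta_1$ holds on $\oM_2$, see \cite{Y}.
\end{enumerate}

Let $B$ be a connected nonsingular projective curve mapping onto a component of the locus (i), with family $\pi:\mathcal{X}\to B$. After a finite base change, we may assume that $\pi$ has a section and that the $n$-torsion of the relative Jacobian is constant. Each point of order $n$ is then represented by a line bundle $\eta$ on $\mathcal{X}$ with $\eta^n\cong\cO_{\mathcal{X}}$.

Write $\lambda_B>0$ for the degree of $\lambda$ on $B$. For a singular fiber $\mathcal{X}_b$, let $\nu_b$ be the order at $b$ of the smoothing parameter of the node. By (iii),
\begin{equation}\label{five}
\sum_b\nu_b=5\lambda_B\,.
\end{equation}

Let $\eta$ have order $n$. On every fiber, $\eta$ is nontrivial of multidegree $0$, so $N_\eta=R^1\pi_*\eta$ is a line bundle. Since $\eta$ is torsion, $\eta$ and $\cO_{\mathcal{X}}$ have the same Euler characteristic. The Leray spectral sequence then gives $\deg N_\eta=-\lambda_B$. Frobenius defines a section
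$$s_\eta\in H^0\big(B,\ N_{\eta^p}\otimes N_\eta^{-p}\big)$$
of a line bundle of degree $(p-1)\lambda_B$.

\begin{lemma}\label{mult}
Let $\mathcal{X}_b=E_1\cup E_2$ be a singular fiber. If $\eta$ is nontrivial on both components, then $\ord_b s_\eta=0$. Otherwise, $\ord_b s_\eta=\nu_b$.
\end{lemma}

\begin{proof}
In the first case, $H^1(\mathcal{X}_b,\eta)$ is the fiber of $\eta$ at the node, and Frobenius is the $p$th power map, which is nonzero.

Suppose $\eta$ is trivial on $E_1$. We work on the universal deformation of $\mathcal{X}_b$, to which $\eta$ and $s_\eta$ extend. Let $t$ be the smoothing parameter. By (ii), the tangent space consists of the symmetric Kodaira--Spencer matrices
$$\tau=\begin{pmatrix}\tau_{11}&\tau_{12}\\ \tau_{12}&\tau_{22}\end{pmatrix},$$
written in bases adapted to $E_1\times E_2$. The diagonal matrices are tangent to the locus $t=0$, so $dt$ is a nonzero multiple of $\tau_{12}$.

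On the locus $t=0$, restriction to $E_1$ identifies $H^1(\eta)$ with $H^1(\cO_{E_1})$. So $s_\eta$ restricts to a unit times the Hasse invariant of $E_1$, which has a simple zero by Igusa's theorem \cite[Theorem 12.4.3]{KM}. Therefore
$$ds_\eta=c_1\tau_{11}+c_2\tau_{12}\,,\qquad c_1\neq0\,.$$
The supersingular curve $E_1$ has an automorphism which fixes the node and acts on the tangent line by a scalar $\rho\neq1$: take $-1$ for $p$ odd and an automorphism of order $3$ for $p=2$. Extend it by the identity on $E_2$. The extension preserves $\eta$, so it preserves the line spanned by $ds_\eta$. It scales $\tau_{11}$ by $\rho^2$ and $\tau_{12}$ by $\rho$. Hence $c_2=0$.

We now determine the leading direction of $B$, by the standard local description of the supersingular locus \cite{K}. Both $E_i$ are supersingular, so Frobenius maps $H^1(\cO_{E_i})$ bijectively onto the Hodge line in $H^1_{\mathrm{dR}}(E_i)$. Frobenius is horizontal for the Gauss--Manin connection. The Hasse--Witt matrix $A$ of the universal deformation therefore vanishes at the origin and has linear term $\tau D$, where $D=\operatorname{diag}(d_1,d_2)$ is invertible.

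Let $\nu$ be the order at $b$ of the pullback of the maximal ideal of the deformation ring, and let $\tau\neq0$ be the leading coefficient of the arc defined by $B$. Along $B$ the $p$-rank is $0$, so $AA^{(p)}=0$. The leading term gives $\tau D\tau^{(p)}=0$, and the diagonal entries are
$$d_1\tau_{11}^{p+1}+d_2\tau_{12}^{p+1}=0\,,\qquad d_1\tau_{12}^{p+1}+d_2\tau_{22}^{p+1}=0\,.$$
Since $\tau\neq0$, all three entries of $\tau$ are nonzero. We conclude $\ord_b s_\eta=\nu=\ord_b t=\nu_b$.
\end{proof}

\begin{proposition}\label{g2}
There are finitely many connected \'etale $G$-covers of nonsingular genus $2$ curves with invariants $(0,0)$. Such a cover exists if and only if $(p,n)\neq(2,3)$.
\end{proposition}

\begin{proof}
A connected \'etale $G$-cover is determined by its eigensheaf $\eta$ for $\chi$, which is an arbitrary line bundle of order $n$. Over a nonsingular fiber of $\mathcal{X}$, we have $\gamma=0$ exactly when one of the sections $s_{\eta^{p^i}}$ vanishes.

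By \eqref{five}, the family has a singular fiber. By Lemma \ref{mult}, no section $s_\eta$ is identically zero. Applying the argument to each component of the locus (i) proves finiteness.

Let $J_r(n)=n^r\prod_{\ell\mid n}(1-\ell^{-r})$ be the number of elements of order $n$ in $(\mathbb{Z}/n)^r$. On each singular fiber, exactly $2J_2(n)$ of the $J_4(n)$ line bundles $\eta$ are trivial on one component. By Lemma \ref{mult} and \eqref{five}, the total number of zeros of all the $s_\eta$ at nonsingular fibers is
$$\big((p-1)J_4(n)-10J_2(n)\big)\,\lambda_B\ =\ J_2(n)\Big((p-1)\,n^2\prod_{\ell\mid n}(1+\ell^{-2})-10\Big)\,\lambda_B\,.$$
The number is positive for $n\geq4$. For $n=3$, it equals $80(p-2)\lambda_B$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We have two kinds of regular pieces with invariants $(0,0)$:
\begin{enumerate}
\item[$\bullet$] The covers of Proposition \ref{g2} have defect $3$ and form a locus of codimension $3$.
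\item[$\bullet$] A connected \'etale $G$-cover of a supersingular elliptic curve has zero eigenspace for $\chi$. Such covers have defect $1$ and form a locus of codimension $1$.
\end{enumerate}

The hypothesis on $\gamma$ says that $g-1-\gamma$ and $2\gamma+2-g$ are nonnegative. Take $g-1-\gamma$ pieces of the first kind and $2\gamma+2-g$ pieces of the second kind. There are $\gamma+1$ pieces, and the genera of their bases sum to $g$. Join the base curves in a chain, and identify the fibers over the nodes $G$-equivariantly.

The resulting admissible cover is connected. In the notation of Lemma \ref{add}, we have $h=0$, $\delta'=\gamma$, and $v'=0$, so the invariants are $(0,\gamma)$. Proposition \ref{smooth} yields a connected regular \'etale cover of a nonsingular curve with the same invariants. Its stratum has local dimension $g-2+\gamma$. \qed

\end{document}
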